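\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\psibar}{\overline{\psi}}

\begin{document}

\title[A short proof of the LG/CY correspondence]{A short proof of the Landau-Ginzburg/Calabi-Yau correspondence for $X_{3,3}$ and $X_{2,2,2,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clader's genus-zero mirror theorem for the hybrid models of the Calabi-Yau threefolds $X_{3,3}$ and $X_{2,2,2,2}$. One circle localization on the graph space of projective space controls how the $J$-function changes when the equivariant parameter of the spin bundle is shifted. The theorem then follows by examining one coefficient of a polynomial in that parameter. The proof uses no Grothendieck-Riemann-Roch calculation, quantization, Lagrangian cone, wall-crossing, or sum over trees.
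\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Landau-Ginzburg/Calabi-Yau (LG/CY) correspondence grew out of the physical prediction that a Calabi-Yau complete intersection and the singularity defined by its equations are two phases of one theory \cite{Witten}. Chiodo and Ruan \cite{CR} proved it in genus zero for the quintic threefold, where the Landau-Ginzburg phase is the theory of \cite{FJR}. For the intersections $X_{3,3} \subset \P^5$ and $X_{2,2,2,2} \subset \P^7$, Clader \cite{Clader} constructed the Landau-Ginzburg phase as a ``hybrid model'' and proved a mirror theorem for it, from which the correspondence follows.

The proof in \cite{Clader} applies the orbifold Grothendieck-Riemann-Roch formula to the spin bundle, recognizes the result as a quantized operator in the manner of \cite{CG}, and then places the $I$-function on a Lagrangian cone by the method of \cite{CCIT}. A second proof comes from the wall-crossing formula of Clader and Ross \cite{ClaRo}. That argument localizes with respect to a torus acting on the target, proves a wall-crossing formula at the vertices of the resulting trees following Ross and Ruan \cite{RR}, and concludes by a recursion. Both methods give more than the mirror theorem: an all-genus formula for twisted invariants in the first case, and a comparison of virtual cycles, allowing weighted targets, in the second.

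Our aim is to reach the mirror theorem directly. We twist the Euler class that defines the hybrid invariants by a parameter $\lambda$. The $I$-function then satisfies an evident difference equation in $\lambda$. On the geometric side, the shift $\lambda \mapsto \lambda + z$ is produced by tensoring the spin bundle on the graph space with $\O(-1)$ from the parameterized line. This forces the lowest-order discrepancy between the two sides of the mirror theorem to satisfy the same difference equation up to a polynomial in $z$, and its degree in $\lambda$ is too small for that to be possible.

Several of the ideas are borrowed. Polynomiality on the graph space, and its use in an induction on the degree, go back to Givental \cite{Givental} and Lian-Liu-Yau \cite{LLY}. Bertram \cite{Bertram} showed that the classical mirror theorem can be proved using only the circle action on the graph space. Shift operators originate in the work of Seidel \cite{Seidel} and of Braverman, Maulik, Okounkov, and Pandharipande \cite{OP, BMO, MO}. The closest antecedent of our argument is Iritani's proof of the toric mirror theorem \cite{Iritani}, which characterizes the $I$-function on the Lagrangian cone using one shift operator for each toric divisor; Proposition \ref{polynomiality} is a spin analogue of a weak form of Theorem 3.14 of that paper. What we add is the realization of the shift on spin bundles, and the observation that a single shift and a degree bound in $\lambda$ already determine the small $J$-function.

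\subsection{Main result}

The two cases are labeled by the degree $d$ of the equations, their number $r$, and the number $N = dr$ of variables:
\[(d,r,N) = (3,2,6) \quad \text{or} \quad (d,r,N) = (2,4,8).\]
The narrow part of the hybrid state space is $\bigoplus_{m=1}^{d-1} H^*(\P^{r-1}) \cdot 1^{(m)}$. Superscripts are read modulo $d$, and $H^{(m)} = H \cdot 1^{(m)}$, where $H$ is the hyperplane class. The small $J$-function is
\begin{equation}
\label{Jhyb}
J_{hyb}(t,z) = z 1^{(1)} + tH^{(1)} + \sum_{n,\beta,i} \frac{1}{n!} \left\langle tH^{(1)}, \ldots, tH^{(1)}, \frac{\phi_i}{z - \psibar} \right\rangle^{hyb}_{0,n+1,\beta} \phi^i,
\end{equation}
where $\{\phi_i\}$ and $\{\phi^i\}$ are dual bases; the correlators are recalled in Section \ref{correlators}. The $I$-function is
\begin{equation}
\label{Ihyb}
I_{hyb}(t,z) = \sum_{\substack{\beta \geq 0 \\ \beta \not\equiv -1 \bmod d}} \frac{z e^{(\beta + 1 + H/z)t}}{d^{N \lfloor \beta/d \rfloor}} \; \frac{\displaystyle \prod_{\substack{1 \leq b \leq \beta \\ b \equiv \beta+1 \bmod d}} (H + bz)^{4}}{\displaystyle \prod_{\substack{1 \leq b \leq \beta \\ b \not\equiv \beta+1 \bmod d}} (H + bz)^{r}} \; 1^{(\beta+1)}.
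\end{equation}
Both are power series in $e^t$ whose coefficients are polynomial in $t$. The following is the main theorem of \cite{Clader}.

\begin{theorem}
\label{main}
Consider the hybrid model of two generic cubics in six variables, or of four generic quadrics in eight variables. Put $\psi = e^{dt}$ and $D_\psi = \psi \frac{\partial}{\partial \psi}$. The four components of $I_{hyb}$ in the basis $\{H^a 1^{(m)}\}$ form a basis of solutions of the Picard-Fuchs equation
\begin{equation}
\label{PF}
\left[ D_\psi^4 - d^N \psi^{-1} \prod_{j=1}^{d-1} \left( D_\psi - \frac{j}{d} \right)^r \right] F = 0.
\end{equation}
Moreover, $I_{hyb} = \omega_1(t)\, z 1^{(1)} + \omega_2(t) H^{(1)} + O(z^{-1})$ for explicit scalar functions $\omega_1$ and $\omega_2$, and
\[\frac{I_{hyb}(t,-z)}{\omega_1(t)} = J_{hyb}(t',-z), \qquad t' = \frac{\omega_2(t)}{\omega_1(t)}.\]
\end{theorem}

On the Calabi-Yau side, the $I$-function of \cite{Givental} is
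\[I_{GW}(Q,z) = z \sum_{n \geq 0} Q^{n + H/z} \frac{\prod_{b=1}^{dn} (dH + bz)^r}{\prod_{b=1}^n (H+bz)^N},\]
where now $H$ is the hyperplane class of the threefold, so that $H^4 = 0$.

\begin{corollary}
\label{LGCY}
In both cases, a degree-preserving $\C[z,z^{-1}]$-linear isomorphism carries $I_{hyb}$ to the analytic continuation of $I_{GW}$, under $Q = \psi^{-1}$.
\end{corollary}

We take from the literature only foundational material: the properness and stabilization theorems for twisted stable maps \cite{AV}, the basic geometry of genus-zero stable maps to products of projective spaces \cite{FP, Givental}, and the localization formula on a smooth Deligne-Mumford stack \cite{AB, GP}. From \cite{Clader} we use only definitions.

\subsection{Organization of the paper}

Section \ref{roots} collects the facts we need about roots of line bundles in genus zero. Section \ref{hybrid} recalls the hybrid correlators and expresses $J_{hyb}$ through one-point invariants. Both sections are standard. The proof itself is in Section \ref{proof}, and the appendix records the mirror map.

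\section{Orbifold curves and roots of line bundles}
\label{roots}

In this section, $d \geq 1$ and $N \geq 0$ are arbitrary integers. All curves are prestable of genus zero, and cohomology has complex coefficients.

\subsection{Roots and multiplicities}

Let $\NN$ be a line bundle on a marked curve $(C; x_1, \ldots, x_n)$. A {\it root} of $\NN$ is a line bundle $L$ on a balanced twisted curve with coarse space $C$, on whose fibers the isotropy groups act faithfully, together with an isomorphism from $L^{\otimes d}$ to the pullback of $\NN$.

Let $|L|$ denote the pushforward of $L$ to $C$; it has the same cohomology as $L$. Near $x_i$ one has $|L|^{\otimes d} \cong \NN(-a_i x_i)$, where $a_i \in \{0, \ldots, d-1\}$ is the {\it multiplicity} of $L$ at $x_i$. If $a_i \neq 0$, then every section of $L$ vanishes at $x_i$. Multiplicities at the two branches of a node are defined on the normalization, and they add up to zero modulo $d$. The Riemann-Roch formula reads
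\begin{equation}
\label{RR}
\chi(L) = 1 + \frac{\deg \NN - \sum_i a_i}{d}.
\end{equation}
In particular, $\sum_i a_i \equiv \deg \NN \bmod d$.

Now let $(C, \NN)$ vary in a family over a proper Deligne-Mumford stack $B$, and fix multiplicities satisfying this congruence. Roots are twisted stable maps to the gerbe of $d$th roots of $\NN$, so they are parameterized by a Deligne-Mumford stack with a proper map $\rho: \widetilde{B} \to B$ (Theorem 1.4.1 and Section 8.3 of \cite{AV}; see also \cite{AJ}).

\begin{lemma}
\label{descent}
The map $\rho^*: H^*(B) \to H^*(\widetilde{B})$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix a fiber $C$. Every node is separating, so the congruence above determines the multiplicities at the nodes, and hence the twisted curve. On each component, there is exactly one root with these multiplicities, because $\mathrm{Pic}(\P^1) = \Z$. These roots can be glued, and two gluings at a node differ by a $d$th root of unity, which is absorbed by rescaling $L$ on one side. Thus the proper map $\rho$ is bijective on isomorphism classes of points. It therefore induces a homeomorphism of coarse spaces.
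\end{proof}

We use $\rho^*$ to regard classes on $\widetilde{B}$ as classes on $B$. This is compatible with base change.

\subsection{Euler classes}

Write $\omega_{\log} = \omega_C(x_1 + \cdots + x_n)$, with $n \geq 1$.

\begin{lemma}
\label{concave}
Let $A$ be a globally generated line bundle on $C$, and let $L$ be a root of $\omega_{\log} \otimes A^{-1}$. A section of $L$ that vanishes at every marking except possibly one is zero.
\end{lemma}

\begin{proof}
If $s$ is such a section and $x$ is the exceptional marking, then $s^d$ is a section of $\omega_C(x) \otimes A^{-1}$. Multiply it by a section of $A$ that is nonzero on every component. The product lies in $H^0(C, \omega_C(x)) = 0$.
\end{proof}

Let $L$ be a line bundle on a family $\pi$ of twisted curves, with no sections on any fiber. Then $R^1\pi_* L$ is a vector bundle of rank $k = -\chi(L)$. If $\epsilon_1, \ldots, \epsilon_k$ are the Chern roots of its dual, set
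\[e_\lambda(L) = \prod_{j=1}^k (\lambda + \epsilon_j)^N.\]
This is a monic polynomial in $\lambda$ of degree $Nk$. Tensoring $L$ with a line bundle from the base whose first Chern class is $-z$ changes it to $e_{\lambda+z}(L)$.

\section{The hybrid model in genus zero}
\label{hybrid}

From now on $\P = \P^{r-1}$, with $r \geq 2$. Given a curve with a map $f$ to $\P$, the letter $L$ denotes a root of $\omega_{\log} \otimes f^*\O(-1)$. The classes $\psibar_i$ are the cotangent line classes of the coarse curve.

\subsection{State space and correlators}
\label{correlators}

Consider either of the two models. The narrow state $H^a 1^{(m)}$ has degree $2a + 2r(m-1)$, so the degree-two part is spanned by $H^{(1)}$. Correlators with a broad insertion are zero by definition.

The hybrid moduli space with multiplicities $m_1, \ldots, m_n \in \{1, \ldots, d-1\}$ is the stack $\rho: \Mt \to \M_{0,n}(\P,\beta)$ of roots $L$.\footnote{In \cite{Clader} the marked gerbes are trivialized. This changes integrals and $\deg \rho$ by the same factor, so it does not affect the correlators.} It is nonempty only if $\sum m_i \equiv n - 2 - \beta \bmod d$. Its virtual cycle is defined by cosection localization on the space of roots equipped with $N$ sections. In genus zero those sections vanish by Lemma \ref{concave}. So the cosection is zero, and the cycle is the ordinary virtual cycle of the smooth stack $\Mt$ with obstruction bundle $R^1\pi_*L^{\oplus N}$, namely the top Chern class of that bundle. The correlators are integrals against this cycle, multiplied by $d/\deg \rho$ and by the sign that dualizes the obstruction bundle. By the projection formula,
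\begin{equation}
\label{corr}
\left\langle \phi_1 1^{(m_1)} \psibar^{\,b_1}, \ldots, \phi_n 1^{(m_n)} \psibar^{\,b_n} \right\rangle^{hyb}_{0,n,\beta} = d \int_{\M_{0,n}(\P,\beta)} e_0(L) \prod_{i=1}^n \ev_i^*(\phi_i)\, \psibar_i^{\,b_i}
\end{equation}
for $\phi_i \in H^*(\P)$. The pairing is the degree-zero three-point correlator with one insertion $1^{(1)}$, so
\[\big(\phi 1^{(m)}, \phi' 1^{(m')}\big) = d\, \delta_{m+m',d} \int_{\P} \phi \phi'.\]

\subsection{Reduction to one marked point}

For $\beta \geq 0$, write
\[\beta + 1 = m_\beta + d k_\beta, \qquad 1 \leq m_\beta \leq d, \qquad k_\beta = \lfloor \beta/d \rfloor.\]
On $\M_{0,1}(\P,\beta)$, the root $L$ has multiplicity $d - m_\beta$. Even if this is zero, Lemma \ref{concave} and (\ref{RR}) show that $R^1\pi_*L$ is a bundle of rank $k_\beta$. Let
\[R = H^*(\P)[\lambda, z, z^{-1}], \qquad R_+ = H^*(\P)[\lambda,z],\]
and write $F_\beta$ for the coefficient of $q^\beta$ in a series $F \in R[[q]]$. Define $J \in R[[q]]$ by
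\[J_0 = 1, \qquad J_\beta = \ev_{1*} \left( \frac{e_\lambda(L)}{z(z - \psibar_1)} \right) \quad \text{for } \beta > 0,\]
where the pushforward is from $\M_{0,1}(\P,\beta)$. This makes sense for any $d \geq 1$ and $N \geq 0$, and $J = 1 + O(z^{-2})$. To return to the state space, we set
\[F^{\nar}(q) = \sum_{m_\beta \neq d} q^\beta F_\beta\big|_{\lambda = 0} \, 1^{(\beta+1)}.\]

\begin{lemma}
\label{divisor}
In either model, $J_{hyb}(t,z) = z e^{tH/z} J^{\nar}(e^t)$.
\end{lemma}

\begin{proof}
The last marking in (\ref{Jhyb}) must have multiplicity $d - m_\beta$, so only degrees with $m_\beta \neq d$ occur. By (\ref{corr}), the term indexed by $(n,\beta)$ is
\[\frac{t^n}{n!}\, \ev_{n+1*} \left( \frac{e_0(L) \prod_{i=1}^n \ev_i^*H}{z - \psibar_{n+1}} \right) 1^{(\beta+1)}.\]
For $\beta = 0$ we have $n \geq 2$ and $e_0(L) = 1$, and the pushforward is $H^n z^{1-n}$. Together with the first two terms of (\ref{Jhyb}), these terms sum to $z e^{tH/z} 1^{(1)}$.

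For $\beta > 0$, we recall why $e_0(L)$ is pulled back under the map forgetting a marking $x$ of multiplicity $1$. Removing the orbifold structure at $x$ and pushing $L$ forward does not change its cohomology, and gives a root of $\omega_{\log}(-x) \otimes f^*\O(-1)$. The latter bundle is the pullback of $\omega_{\log} \otimes f^*\O(-1)$ from the curve $C'$ obtained by forgetting $x$ and stabilizing. By stabilization of twisted maps (Section 9.1 of \cite{AV}), applied to the gerbe of roots over $C'$, our root is likewise pulled back from a root over $C'$. On each fiber at most one component is contracted, and it has two special points. The root on it is either trivial, or has nonzero multiplicities at both points and coarse degree $-1$. In both cases, the normalization sequence shows that pullback is an isomorphism on $H^1$.

The usual divisor equation therefore applies, and each insertion of $H^{(1)}$ multiplies the pushforward by $\beta + H/z$. Summing over $n$ gives the degree-$\beta$ term of the claimed formula.
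\end{proof}

\section{Proof of the correspondence}
\label{proof}

\subsection{Localization on the graph space}

Put $w_\beta = (H + m_\beta z)/d$, and define operators $D$ and $\Sh$ on $R[[q]]$ by
\[(DF)_\beta = (H + \beta z) F_\beta, \qquad (\Sh F)_\beta = (\lambda + w_\beta)^N F_\beta(\lambda + z).\]
Let $K = \C[\lambda,z][[q^d]]$, and let $\T \subset R[[q]]$ be the $K$-module generated by $\Sh J$ and the series $D^j J$ for $j \geq 0$. The {\it initial coefficient} of a nonzero series is its first nonzero coefficient in $q$. All of the geometry in the proof is contained in the next statement.

\begin{proposition}
\label{polynomiality}
For any $d \geq 1$ and $N \geq 0$, the initial coefficient of every nonzero element of $\T$ lies in $R_+$.
\end{proposition}

\begin{proof}
Let $G \subset \M_{0,1}(\P \times \P^1, (\beta,1))$ be the locus of stable maps $(f,p)$ for which $p$ sends the marking to $\infty$. This is a fiber of a $PGL_2$-equivariant map from a smooth proper stack to $\P^1$, so it is smooth and proper. Let $\C^*$ act on $\P^1$ with tangent weight $z$ at $0$, and trivially on $\P$. Evaluating $f$ at the marking gives a pushforward
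\[\ev_*: H^*_{\C^*}(G)[\lambda] \to R_+.\]
We apply it to the classes
\[\widehat{H}^j e_\lambda(L) \quad \text{and} \quad e_\lambda(L'),\]
where
\[\widehat{H} = \pi_*\big(f^*H \cdot p^*[0]\big), \qquad L' = L \otimes p^*\O(-[0]).\]
Here $\O(-[0])$ is linearized as an ideal sheaf, so it has weight $-z$ at $0$ and weight $0$ at $\infty$. Neither $L$ nor $L'$ has sections on any fiber, by Lemma \ref{concave}. To define their classes equivariantly, we apply Section \ref{roots} over the approximations $G \times_{\C^*} (\C^n \setminus \{0\})$ to the Borel construction.

\smallskip
{\it Fixed loci.} A fixed curve has the form $C_0 \cup C_1 \cup C_\infty$. The component $C_1$ is identified with $\P^1$ by $p$ and is contracted by $f$, while $C_0$ and $C_\infty$ lie over $0$ and $\infty$ and have degrees $\alpha$ and $\gamma$ with $\alpha + \gamma = \beta$. By stability, $C_0$ is absent if $\alpha = 0$ and $C_\infty$ is absent if $\gamma = 0$. The fixed loci and the Euler classes of their normal bundles are thus
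\[G_{\alpha,\gamma} = \M_{0,1}(\P,\alpha) \times_{\P} \M_{0,2}(\P,\gamma) \quad \text{and} \quad z(z - \psibar_0) \cdot (-z - \psibar_\infty),\]
where $\psibar_0$ and $\psibar_\infty$ are the cotangent classes of $C_0$ and $C_\infty$ at the nodes on $C_1$. The factor $z$ comes from moving the node at $0$, and the other two come from smoothing the nodes. When $C_0$ or $C_\infty$ is absent, its moduli space is read as $\P$ and its factors are omitted, here and below.

On $G_{\alpha,\gamma}$, let $H$ denote the hyperplane class at the point $f(C_1)$. The curves $C_0$, $C_1$, and $C_\infty$ contribute $\alpha z$, $H$, and $0$ to $\widehat{H}$, so
\begin{equation}
\label{Hhat}
\widehat{H}|_{G_{\alpha,\gamma}} = H + \alpha z.
\end{equation}

\smallskip
{\it Restriction of the Euler classes.} Over $G_{\alpha,\gamma}$, filter $L$ by the subsheaves of sections vanishing on $C_0$ and on $C_0 \cup C_1$. The graded pieces are $L_0 = L|_{C_0}$, the sheaf $L_1$ of sections of $L|_{C_1}$ vanishing at $C_0 \cap C_1$, and the sheaf $L_\infty$ of sections of $L|_{C_\infty}$ vanishing at $C_1 \cap C_\infty$. By Lemma \ref{concave}, $L_0$ and $L_\infty$ have no sections on any fiber. With $m = m_\alpha$, we claim that equivariantly
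\begin{equation}
\label{middle}
|L_1|^{\otimes d} \cong f^*\O(-1) \otimes \O_{\P^1}\big(-m[0] - (d-m)[\infty]\big).
\end{equation}
Indeed, $\omega_{\P^1}([0] + [\infty])$ is trivialized by an invariant form. If $\alpha > 0$, then $L$ has multiplicity $d-m$ on the $C_0$ side of the node. For $m < d$, it therefore has multiplicity $m$ on the $C_1$ side, where vanishing is automatic. For $m = d$, the node is untwisted, and the vanishing condition contributes $-d[0]$. If $\alpha = 0$, then $m = 1$, and the term $-[0]$ appears because $0$ is not a special point. In each case, the multiplicity at $\infty$ is forced by the integrality of $\deg |L_1|$.

By (\ref{middle}), $|L_1|$ has degree $-1$, so $R\pi_* L_1 = 0$. It follows that $|L_1|(-[0])$ has no sections and that its $R^1\pi_*$ is the fiber of $|L_1|$ at $0$. Again by (\ref{middle}), this fiber has first Chern class $-w_\alpha$. Finally, $p^*\O(-[0])$ is constant of weight $-z$ on $C_0$ and is equivariantly trivial on $C_\infty$. The filtration now gives
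\begin{equation}
\label{restrictions}
\begin{aligned}
e_\lambda(L)|_{G_{\alpha,\gamma}} &= e_\lambda(L_0) \cdot e_\lambda(L_\infty),\\
e_\lambda(L')|_{G_{\alpha,\gamma}} &= (\lambda + w_\alpha)^N e_{\lambda+z}(L_0) \cdot e_\lambda(L_\infty).
\end{aligned}
\end{equation}

\smallskip
{\it Putting the contributions together.} The class $e_\lambda(L_0)$ is the one that defines $J_\alpha$. The class $e_\lambda(L_\infty)$ comes from $\M_{0,2}(\P,\gamma)$, and it depends on $\alpha$ only through $m$, which fixes the multiplicities there. Taking the node as the first marking, define $\C[\lambda,z]$-linear maps $U_{m,\gamma}: R \to R$ by
\[U_{m,0} = \mathrm{id}, \qquad U_{m,\gamma}(\phi) = \ev_{2*} \left( \frac{\ev_1^*(\phi)\, e_\lambda(L_\infty)}{-z - \psibar_1} \right) \quad \text{for } \gamma > 0,\]
and set $UF = \sum_{\alpha,\gamma} q^{\alpha+\gamma}\, U_{m_\alpha,\gamma}(F_\alpha)$. By (\ref{Hhat}) and (\ref{restrictions}), the localization formula says that
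\[\ev_*\big(\widehat{H}^j e_\lambda(L)\big) = (U D^j J)_\beta, \qquad \ev_*\big(e_\lambda(L')\big) = (U \Sh J)_\beta.\]
The left-hand sides lie in $R_+$. Since $m_\alpha$ depends only on $\alpha$ modulo $d$, the operator $U$ is $K$-linear, and so $U\T \subset R_+[[q]]$. Since $U_{m,0} = \mathrm{id}$, it does not change initial coefficients.
\end{proof}

As a first application, we recover Givental's formula \cite{Givental} for the $J$-function of projective space, which is the leading term of $J$ in $\lambda$.

\begin{lemma}
\label{top}
The polynomial $J_\beta$ has degree $Nk_\beta$ in $\lambda$, with leading coefficient $\prod_{b=1}^\beta (H + bz)^{-r}$.
\end{lemma}

\begin{proof}
Since $e_\lambda(L)$ is monic of degree $Nk_\beta$, it suffices to compute $J_\beta$ with $e_\lambda(L)$ replaced by $1$. This is the case $(d,N) = (1,0)$, in which we must show that $F = (D^r - q)J \in \T$ is zero.

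We have $F_0 = H^r = 0$. For $\beta > 0$, the map $\ev_1$ has relative dimension $r\beta - 2$, so $F_\beta$ is homogeneous of degree $-r(\beta - 1)$ in $H$ and $z$. By Proposition \ref{polynomiality}, an initial coefficient could only be $F_1$, and it would be a constant. But the lines through a point of $\P$ form a $\P^{r-2}$ on which $\psibar_1$ is the hyperplane class. Hence $J_1|_{H=0} = z^{-r}$ and $F_1|_{H=0} = 0$.
\end{proof}

\subsection{The difference equation}

Now assume that $N = dr$. Define $I \in R[[q]]$ by
\[I_\beta = \frac{\prod_{j=0}^{k_\beta - 1} (\lambda + w_\beta + jz)^N}{\prod_{b=1}^{\beta} (H + bz)^r},\]
and consider the operator $\Delta = \Sh - \big(\lambda + \frac{D+z}{d}\big)^N$. Explicitly,
\begin{equation}
\label{Delta}
(\Delta F)_\beta = (\lambda + w_\beta)^N F_\beta(\lambda + z) - (\lambda + w_\beta + k_\beta z)^N F_\beta(\lambda),
\end{equation}
so $\Delta I = 0$.

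The coefficient $I_\beta$ is homogeneous in $H$, $\lambda$, and $z$ of degree $Nk_\beta - r\beta = -r(m_\beta - 1)$. This is $0$ if $d$ divides $\beta$, and at most $-2$ otherwise. Thus
\begin{equation}
\label{asymptotics}
I = u \cdot \left( 1 + \frac{gH + h\lambda}{z} \right) + O(z^{-2})
\end{equation}
for unique series $u, g, h \in \C[[q^d]]$ with $u(0) = 1$ and $g(0) = h(0) = 0$.

\begin{theorem}
\label{equivariant}
We have $I(q) = u\, e^{(gH + h\lambda)/z} J(qe^g)$.
\end{theorem}

\begin{proof}
Write $\Phi(F) = e^{(gH + h\lambda)/z} F(qe^g)$, and let $E = u\Phi(J) - I$. We establish three properties of $E$.

\smallskip
(a) {\it We have $E = O(z^{-2})$.} This follows from (\ref{asymptotics}) and $J = 1 + O(z^{-2})$.

\smallskip
(b) {\it The coefficient $E_\beta$ has degree less than $Nk_\beta$ in $\lambda$.} We have
\[u\Phi(J) = \sum_\alpha q^\alpha J_\alpha \cdot u\, e^{\alpha g + (gH + h\lambda)/z}.\]
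The factor multiplying $q^\alpha J_\alpha$ is a series in $q^d$ with constant term $1$, whose $q^{dj}$-coefficient has degree at most $j$ in $\lambda$. So the $q^\beta$-coefficient of $u\Phi(J)$ is $J_\beta$ plus terms of degree at most $N(k_\beta - j) + j$ with $j \geq 1$, and this is less than $Nk_\beta$. By Lemma \ref{top}, $J_\beta$ and $I_\beta$ have the same leading term.

\smallskip
(c) {\it We have $\Delta E \in \Phi(\T)$.} The substitution $q \mapsto qe^g$ is an automorphism of $K$, so $\Phi(\T)$ is the $K$-module generated by $\Phi(\Sh J)$ and the $\Phi(D^jJ)$. The operator $\Sh$ is linear over $H^*(\P)[z,z^{-1}][[q^d]]$, and $D = H + z\theta$ for $\theta = q\frac{\partial}{\partial q}$. Hence
\[\Sh\, \Phi(F) = e^h\, \Phi(\Sh F), \qquad D\, \Phi(F) = (1 + \theta g)\, \Phi(DF) + \lambda (\theta h)\, \Phi(F).\]
By the second identity and the Leibniz rule, $D$ preserves the $K$-span of the $\Phi(D^jJ)$. Together with the first, this shows that $\Delta E = \Delta(u\Phi(J))$ lies in $\Phi(\T)$.

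\smallskip
Suppose now that $E \neq 0$, and let $E_\beta$ be its initial coefficient. Then $(\Delta E)_\beta$ is either zero or the initial coefficient of $\Delta E$. Since $\Phi$ preserves initial coefficients, (c) and Proposition \ref{polynomiality} imply that $(\Delta E)_\beta \in R_+$.

Let $c\lambda^n$ be the leading term of $E_\beta$ in $\lambda$, where $0 \neq c \in H^*(\P)[z,z^{-1}]$. By (\ref{Delta}), the coefficient of $\lambda^{N+n-1}$ in $(\Delta E)_\beta$ is
\[(n - Nk_\beta)\, zc.\]
By (b), the integer $n - Nk_\beta$ is nonzero, so $zc$ is a polynomial in $z$. By (a), $zc = O(z^{-1})$. Therefore $c = 0$, a contradiction.
\end{proof}

\subsection{The hybrid and Gromov-Witten $I$-functions}

It remains to set $\lambda = 0$ and to check the differential equation. In both models, $N - r = r(d-1) = 4$.

\begin{proof}[Proof of Theorem \ref{main}]
The integers $m_\beta + jd$ with $0 \leq j < k_\beta$ are exactly the $b \in \{1, \ldots, \beta\}$ congruent to $\beta + 1$ modulo $d$. So (\ref{Ihyb}) can be written as
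\[I_{hyb}(t,z) = z e^t e^{tH/z} I^{\nar}(e^t).\]
By (\ref{asymptotics}), this has the stated expansion in $z$, with
\[\omega_1(t) = e^t u(e^t), \qquad \omega_2(t) = \omega_1(t) \big(t + g(e^t)\big).\]
Because $u$, $g$, and $h$ are series in $q^d$, Theorem \ref{equivariant} holds separately for each residue class of exponents modulo $d$. Thus $I^{\nar}(q) = u\, e^{gH/z} J^{\nar}(qe^g)$, and Lemma \ref{divisor} gives
\[\frac{I_{hyb}(t,z)}{\omega_1(t)} = z e^{t'H/z} J^{\nar}(e^{t'}) = J_{hyb}(t',z), \qquad t' = t + g(e^t).\]
Replacing $z$ by $-z$ yields the mirror formula.

Let $T_\beta$ be the summand of (\ref{Ihyb}) indexed by $\beta$. The operator $D_\psi$ multiplies it by $\delta_\beta = (\beta + 1 + H/z)/d$, and comparing the products in $T_\beta$ and $T_{\beta+d}$ gives
\[\delta_\beta^4\, T_\beta = d^N \psi^{-1} \prod_{j=1}^{d-1} \left( \delta_{\beta+d} - \frac{j}{d} \right)^r T_{\beta+d}.\]
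When the operator in (\ref{PF}) is applied to $I_{hyb}$, the sum therefore telescopes. The terms left over come from applying the second half of the operator to $T_0, \ldots, T_{d-2}$. Each contains the factor $\big(\delta_\beta - \frac{\beta+1}{d}\big)^r = (H/z)^r = 0$, so (\ref{PF}) holds.

Finally, for $0 \leq a < r$ and $1 \leq m < d$, the lowest-order part in $\psi$ of the coefficient of $H^a 1^{(m)}$ is $\psi^{m/d}$ times a polynomial in $\log \psi$ of degree exactly $a$. These four solutions of a fourth-order equation are thus linearly independent, and they form a basis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LGCY}]
With $D_Q = Q\frac{\partial}{\partial Q}$, the same telescoping shows that $I_{GW}$ is annihilated by
\[D_Q^4 - d^N Q \prod_{j=1}^{d-1} \left( D_Q + \frac{j}{d} \right)^r,\]
which is the operator of (\ref{PF}) when $Q = \psi^{-1}$. The components of $I_{GW}$ have degrees $0$, $1$, $2$, and $3$ in $\log Q$, so they too form a basis of solutions. At $z = 1$, continuation along a path avoiding $\psi = d^N$ therefore relates the two $I$-functions by an invertible constant matrix. In each $I$-function, the coefficient of a basis vector of degree $2i$ is $z^{1-i}$ times its value at $z = 1$. Multiplying the matrix entry from degree $2i$ to degree $2i'$ by $z^{i-i'}$ gives the required map, which preserves degrees when $\deg z = 2$.
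\end{proof}

\section*{Appendix: Formulas for the mirror map}

Only the terms of (\ref{Ihyb}) with $\beta = dk$ contribute to $\omega_1$ and $\omega_2$. In the variable $\eta = H/z$,
\[I_{dk}\big|_{\lambda=0} = \frac{\prod_{j=0}^{k-1} \big(j + \frac{1+\eta}{d}\big)^N}{\prod_{b=1}^{dk} (b + \eta)^r} = A_k \big(1 + B_k \eta + O(\eta^2)\big),\]
where evaluation and logarithmic differentiation at $\eta = 0$ give
\[A_k = \frac{\Gamma(k + \frac{1}{d})^N}{\Gamma(\frac{1}{d})^N\, (dk)!^{\,r}}, \qquad B_k = \sum_{j=0}^{k-1} \frac{N}{dj+1} - \sum_{b=1}^{dk} \frac{r}{b}.\]
Consequently,
\[\omega_1(t) = \sum_{k \geq 0} A_k\, e^{(dk+1)t}, \qquad \omega_2(t) = \sum_{k \geq 0} A_k (t + B_k)\, e^{(dk+1)t}.\]
Both series converge for $|e^{dt}| < d^N$.

\end{document}
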